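# A short proof of global well-posedness for the logarithmic Gross–Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carles and Ferriere proved that the logarithmic Gross–Pitaevskii equation is globally well posed in its energy space, in every dimension. We give a short, self-contained proof of their full theorem. The solution is the strong limit of solutions of globally Lipschitz Hamiltonian ODEs. A single $L^2$ estimate gives uniqueness, convergence of the approximations and propagation of $H^2$ regularity. No compactness theorem and no existing Cauchy theory for nonlinear Schrödinger equations is used.

## 1. Introduction

### 1.1. The theorem

Fix $d\ge1$ and $\lambda>0$. For $z\in\mathbb C$ put
$$
f(z)=z\ln|z|^2,\qquad F(z)=\int_1^{|z|^2}\ln s\,ds=|z|^2\ln|z|^2-|z|^2+1,
$$
with $f(0)=0$ and $F(0)=1$. We consider
$$
i\partial_tu+\Delta u=\lambda f(u),\qquad u(0)=u_0, \tag{1}
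$$
in the energy space
$$
E=\{u\in H^1_{\rm loc}(\mathbb R^d):\mathcal E(u)<\infty\},\qquad 
\mathcal E(u)=\int_{\mathbb R^d}\big(|\nabla u|^2+\lambda F(u)\big)\,dx .
$$

As in [CF], $u\in L^\infty_{\rm loc}(\mathbb R;E)$ means that $u$ is measurable and $t\mapsto\mathcal E(u(t))$ belongs to $L^\infty_{\rm loc}(\mathbb R)$. Such a function is a *weak solution* if it satisfies the equation in $\mathcal D'(\mathbb R\times\mathbb R^d)$ and $u(t)\to u_0$ in $\mathcal D'(\mathbb R^d)$ as $t\to0$. Functions that agree for almost every $t$ are identified. Statements made for every $t$ refer to the continuous representative provided by Lemma 3.

**Theorem** (Carles–Ferriere [CF, Theorem 1.2]). *For every $u_0\in E$, problem (1) has a unique weak solution $u\in L^\infty_{\rm loc}(\mathbb R;E)$. Moreover:*

*(i) $\mathcal E(u(t))=\mathcal E(u_0)$ for all $t\in\mathbb R$.*

*(ii) $u-u_0\in C(\mathbb R;L^2)$.*

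*(iii) $u$ is a mild solution: for all $t\in\mathbb R$,*
$$
u(t)=e^{it\Delta}u_0-i\lambda\int_0^te^{i(t-s)\Delta}f(u(s))\,ds .
$$

*(iv) If $\Delta u_0\in L^2$, then $u-u_0\in W^{1,\infty}_{\rm loc}(\mathbb R;L^2)\cap L^\infty_{\rm loc}(\mathbb R;H^2)$.*

The separate results of [CF] on travelling waves are not considered here.

### 1.2. Previous work

The difficulty in (1) is that $f$ is not Lipschitz near $0$. For data vanishing at infinity, Cazenave and Haraux [CH] overcame it using inequality (3) below and monotone operator theory. Constructions by regularization and compactness are given in [C, §9.3] and [CG]. Hayashi [H] and Hayashi–Ozawa [HO] replaced compactness by a Cauchy-sequence argument in $L^2_{\rm loc}$. Carles–Hayashi–Ozawa [CHO] treated data below $H^1$.

These results concern data in $L^2$, and no element of $E$ is in $L^2$. The theories of Gérard [Ge] and Gallo [Ga] allow nonzero conditions at infinity, but require a nonlinearity that is regular at the origin.

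The only proof of the Theorem known to me is the original one [CF, §§2–5]. It uses a Galerkin scheme with the exact nonlinearity. Its authors expected that regularizing the logarithm would also work, "possibly with long computations" [CF, Remark 4.1].

### 1.3. What is new

The contribution is the proof, which rests on one observation: **on sets of bounded energy, $u\mapsto f(u)$ is a uniform limit in $L^2(\mathbb R^d)$ of globally Lipschitz maps whose potentials increase to $F$.** This uses the condition $|u|\to1$ at infinity. For decaying data of finite energy, $f(u)$ need not even belong to $L^2$.

We truncate the logarithm and the frequencies simultaneously. The resulting ODE is globally Lipschitz and Hamiltonian, and its solution satisfies the *exact* equation up to an error tending to zero in $L^\infty(\mathbb R;H^{-1})$. The estimate needed for uniqueness then also gives existence and regularity.

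| Step | In [CF] | Here |
|---|---|---|
| Approximate solutions | Hölder estimates for $f$, Peano's theorem and a continuation argument | A globally Lipschitz ODE |
| Convergence | Uniform $L^2$ and time-Hölder bounds, weak-* compactness, identification of weak limits at each time, local compactness and Arzelà–Ascoli | The uniqueness estimate |
| $H^2$ regularity | Difference quotients of the squared $L^2$ norm of $\partial_tu_m$ for the Galerkin solutions, with Hölder remainders (all of §5) | The uniqueness estimate |

The proof also avoids three steps that a direct adaptation of [H] or [HO] would involve: an $H^1$ Cauchy theory with energy conservation for a regularized PDE, a version of (3) for the regularized nonlinearity, and localization in space.

Sections 2–4 contain the complete proof. Section 5, which is not needed for the Theorem, strengthens (ii) and (iv) to continuity in $H^1$ and $H^2$.

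Several ingredients are borrowed, and all are proved below.

- Inequality (3) and its use for uniqueness are from [CH].
- Similar truncations of the logarithm appear in [C, §9.3] and [H]. The frequency cut-off is Friedrichs' method, and the use of a Cauchy sequence follows [H, HO].
- Working with $u-u_0$, the $L^2$ bounds on $u(\ln|u|^2)^k$, and the substance of Lemma 3 come from [CF].
- Energy conservation is deduced from an energy inequality as in [C, Theorem 3.3.9] and [CF].
- Comparing a solution with its time translates is classical for nonlinear semigroups [B].

### 1.4. Notation and textbook facts

We write $\|\cdot\|$ for the $L^2(\mathbb R^d)$ norm and set $\|g\|_{H^s}=\|(1-\Delta)^{s/2}g\|$. We use the *real* inner product $(g,h)=\operatorname{Re}\int g\bar h$, extended to $H^{-1}\times H^1$. Put
$$
\mathcal W=L^\infty_{\rm loc}(\mathbb R;H^1)\cap W^{1,\infty}_{\rm loc}(\mathbb R;H^{-1}).
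$$
Besides Gronwall's lemma and basic integration and Fourier theory, we use the following facts.

- **(A)** $H^1(\mathbb R^d)\hookrightarrow L^{2+2/d}(\mathbb R^d)$, and $|\nabla|u||\le|\nabla u|$ for $u\in H^1_{\rm loc}$.
- **(B)** An ODE with a globally Lipschitz vector field on a Hilbert space has a global $C^1$ solution for every initial value.
- **(C)** Every $w\in\mathcal W$ has a representative in $C(\mathbb R;L^2)$, and $\|w\|^2$ is locally absolutely continuous with derivative $2(\partial_tw,w)$ [T, Chapter III, Lemma 1.2].
- **(D)** A locally Lipschitz map $\mathbb R\to L^2$ belongs to $W^{1,\infty}_{\rm loc}(\mathbb R;L^2)$.

## 2. Truncating the logarithm

For integers $n\ge1$ let $\ell_n(s)=\max\{-n,\min\{\ln s,n\}\}$, with $\ell_n(0)=-n$. Put
$$
f_n(z)=z\,\ell_n(|z|^2),\qquad F_n(z)=\int_1^{|z|^2}\ell_n(s)\,ds,\qquad
\mathcal E_n(u)=\int\big(|\nabla u|^2+\lambda F_n(u)\big)\,dx .
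$$
The function $\ell_n$ has the sign of $\ln$, and $|\ell_n|\uparrow|\ln|$. Hence $|f_n|\le|f|$ and $0\le F_n\uparrow F$. By monotone convergence, $\mathcal E_n\uparrow\mathcal E$.

**Lemma 1.** *For all $z,\zeta\in\mathbb C$,*
$$
|f_n(z)-f_n(\zeta)|\le(n+2)|z-\zeta|, \tag{2}
$$
$$
\big|\operatorname{Im}\big[(f(z)-f(\zeta))\overline{(z-\zeta)}\,\big]\big|\le2|z-\zeta|^2. \tag{3}
$$

*Proof.* By symmetry and continuity, assume $0<|\zeta|\le|z|$. For $\ell=\ell_n$ or $\ell=\ln$,
$$
z\,\ell(|z|^2)-\zeta\,\ell(|\zeta|^2)=(z-\zeta)\,\ell(|z|^2)+\zeta\big[\ell(|z|^2)-\ell(|\zeta|^2)\big].
$$
The last term has modulus at most $2|\zeta|\ln(|z|/|\zeta|)\le2|z-\zeta|$. Now (2) follows because $|\ell_n|\le n$, and (3) because $\ln|z|^2$ is real. ∎

**Lemma 2.** *For every $M\ge0$ there is $K=K(M,d,\lambda)$ such that, if $u\in H^1_{\rm loc}$ and $\mathcal E_1(u)\le M$, then*
$$
\big\||u|-1\big\|\le K,\qquad \|f(u)\|\le K,\qquad \|f(u)-f_n(u)\|\le K/n\quad(n\ge1).
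$$

*Proof.* Write $a=|z|-1$ and $L=\ln|z|^2$. For some $C=C(d)$,
$$
a^2\le CF_1(z),\qquad |z|^2(L^2+L^4)\le C\big(a^2+|a|^{2+2/d}\big).
$$
Indeed, in each inequality the quotient of the two sides is a continuous function of $|z|\in(0,\infty)\setminus\{1\}$ with finite limits at $0$, $1$ and $\infty$. To see this, note that $F_1(0)>0$, that $F_1\sim2a^2$ and $L\sim2a$ as $|z|\to1$, and that $F_1\sim|z|^2$ at infinity.

Take $z=u(x)$. The first inequality and (A) bound $|u|-1$ in $H^1$, hence in $L^2\cap L^{2+2/d}$. The second then bounds $uL$ and $uL^2$ in $L^2$, both being taken as $0$ where $u=0$. Finally, $f(u)=uL$ and
$$
|f(u)-f_n(u)|=|u|\,(|L|-n)_+\le|u|L^2/n. \qquad ∎
$$

In particular, $f$ is uniformly continuous for the $L^2$ distance on $\{\mathcal E_1\le M\}$: for $u,\tilde u$ in this set, (2) gives
$$
\|f(u)-f(\tilde u)\|\le 2K/k+(k+2)\|u-\tilde u\|\qquad\text{for every }k\ge1. \tag{4}
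$$

## 3. Weak solutions and the basic estimate

**Lemma 3.** *Every weak solution $u$ with datum $u_0\in E$ belongs to $u_0+\mathcal W$ and satisfies (ii) and (iii).*

*Proof.* Since $\|\Delta u\|_{H^{-1}}\le\|\nabla u\|$, Lemma 2 gives
$$
g:=i\Delta u-i\lambda f(u)\in L^\infty_{\rm loc}(\mathbb R;H^{-1}).
$$
Put $v=u-u_0$. The equation and the initial condition say that $v(t)=\int_0^tg(s)\,ds$ in $\mathcal D'(\mathbb R^d)$ for almost every $t$. Thus $v\in W^{1,\infty}_{\rm loc}(\mathbb R;H^{-1})$ and $v(0)=0$. Moreover,
$$
\|v\|_{H^1}=\|v-\Delta v\|_{H^{-1}}\le\|v\|_{H^{-1}}+\|\nabla u\|+\|\nabla u_0\|.
$$
So $v\in\mathcal W$, and (C) gives (ii).

We have $\partial_tv-i\Delta v=i[\Delta u_0-\lambda f(u)]$ in $L^\infty_{\rm loc}(\mathbb R;H^{-1})$. Integrating the derivative of $e^{-it\Delta}v(t)$ yields
$$
u(t)-u_0=i\int_0^te^{i(t-s)\Delta}\big[\Delta u_0-\lambda f(u(s))\big]\,ds. \tag{5}
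$$
Since $|u_0|-1\in L^2$, the function $u_0$ is a tempered distribution, and $i\int_0^te^{i(t-s)\Delta}\Delta u_0\,ds=e^{it\Delta}u_0-u_0$ in $\mathcal S'$. Hence (5) is (iii). ∎

For any $u\in u_0+\mathcal W$ with $f(u)\in L^\infty_{\rm loc}(\mathbb R;L^2)$, define the *residual*
$$
R(u)=i\partial_tu+\Delta u-\lambda f(u)\in L^\infty_{\rm loc}(\mathbb R;H^{-1}).
$$

**Lemma 4.** *If $u,\tilde u$ are two such functions and $w=u-\tilde u$, then for almost every $t$,*
$$
\Big|\frac d{dt}\|w\|^2\Big|\le4\lambda\|w\|^2+2\,\|R(u)-R(\tilde u)\|_{H^{-1}}\|w\|_{H^1}. \tag{6}
$$

*Proof.* Apply (C) to $w\in\mathcal W$, which satisfies
$$
\partial_tw=i\Delta w-i\lambda\big[f(u)-f(\tilde u)\big]-i\big[R(u)-R(\tilde u)\big].
$$
The first term contributes $2(i\Delta w,w)=0$. The second contributes $2\lambda\operatorname{Im}\int[f(u)-f(\tilde u)]\bar w$, which is bounded by (3). The third is bounded by duality. ∎

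Let $u,\tilde u$ be weak solutions whose data satisfy $u_0-\tilde u_0\in L^2$. Then $u_0-\tilde u_0\in H^1$, so both solutions belong to $u_0+\mathcal W$ by Lemma 3. Their residuals vanish, so (6) and Gronwall's lemma give
$$
\|u(t)-\tilde u(t)\|\le e^{2\lambda|t|}\|u_0-\tilde u_0\|\qquad(t\in\mathbb R). \tag{7}
$$
This proves **uniqueness**. The same argument works on any time interval containing $0$.

## 4. Existence, energy conservation and regularity

Fix $u_0\in E$, put $M=\mathcal E(u_0)$, and let $K$ be given by Lemma 2.

**Step 1. A Hamiltonian ODE.** Let $P_n$ be the Fourier multiplier with symbol $\mathbf 1_{\{|\xi|\le n\}}$, and let $X_n=P_nL^2$, with the $L^2$ norm. The operator $P_n$ maps $H^{-1}$ into $X_n$, and $\Delta$ is bounded on $X_n$. We have $\Delta u_0\in H^{-1}$ and $f_n(u_0)\in L^2$. So, by (2),
$$
G_n(v)=P_n\big[-\Delta(u_0+v)+\lambda f_n(u_0+v)\big]
$$
defines a globally Lipschitz map $X_n\to X_n$. By (B), there is $v_n\in C^1(\mathbb R;X_n)\subset\mathcal W$ with
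$$
i\partial_tv_n=G_n(v_n),\qquad v_n(0)=0.
$$
Put $u_n=u_0+v_n$.

The gradient of $F_n$ on $\mathbb C=\mathbb R^2$ is $2f_n$. Thus (2) gives
$$
\big|F_n(z+\zeta)-F_n(z)-2\operatorname{Re}\big(f_n(z)\bar\zeta\big)\big|\le(n+2)|\zeta|^2 .
$$
Integrating this and expanding the kinetic energy, we find that $\mathcal E_n$ is finite on $u_0+X_n$ and that
$$
\mathcal E_n(u_0+v+h)=\mathcal E_n(u_0+v)+2(G_n(v),h)+O_n(\|h\|^2)\qquad(v,h\in X_n).
$$
By the chain rule, $\frac d{dt}\mathcal E_n(u_n)=2(G_n(v_n),-iG_n(v_n))=0$. Therefore
$$
\mathcal E_k(u_n(t))\le\mathcal E_n(u_n(t))=\mathcal E_n(u_0)\le M\qquad(1\le k\le n,\ t\in\mathbb R). \tag{8}
$$
In particular, Lemma 2 applies to every $u_n(t)$ with the same constant $K$.

**Step 2. Convergence.** Since $(1-P_n)\Delta v_n=0$,
$$
R(u_n)=(1-P_n)\big[\Delta u_0-\lambda f_n(u_n)\big]+\lambda\big[f_n(u_n)-f(u_n)\big].
$$
For $g\in L^2$ we have $\|(1-P_n)g\|_{H^{-1}}\le\|g\|/n$. So Lemma 2 gives, at all times,
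$$
\|R(u_n)\|_{H^{-1}}\le\varepsilon_n:=\|(1-P_n)\nabla u_0\|+2\lambda K/n,\qquad\text{and }\varepsilon_n\to0. \tag{9}
$$

Let $y=\|u_n-u_m\|^2$ and $\varepsilon=\varepsilon_n+\varepsilon_m$. By (8),
$$
2\|u_n-u_m\|_{H^1}\le1+\|u_n-u_m\|_{H^1}^2\le1+y+4M.
$$
Hence (6) gives $|y'|\le(4\lambda+\varepsilon)y+(1+4M)\varepsilon$. Since $y(0)=0$,
$$
y(t)\le(1+4M)\,\varepsilon\,|t|\,e^{(4\lambda+\varepsilon)|t|}.
$$
Thus $v_n$ converges in $L^2$, locally uniformly in time, to some $v\in C(\mathbb R;L^2)$ with $v(0)=0$. Put $u=u_0+v$.

**Step 3. The limit is a weak solution.** Fix $t$. The sequence $\nabla u_n(t)$ is bounded in $L^2$ and converges to $\nabla u(t)$ in distributions, hence weakly in $L^2$. Along a subsequence, $u_n(t)\to u(t)$ almost everywhere. Weak lower semicontinuity of the norm, Fatou's lemma and (8) give $\mathcal E_k(u(t))\le M$ for every $k$. Letting $k\to\infty$,
$$
\mathcal E(u(t))\le\mathcal E(u_0)\qquad(t\in\mathbb R). \tag{10}
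$$
By (4), $f(u_n)\to f(u)$ in $L^2$, locally uniformly in time. So $R(u_n)\to i\partial_tu+\Delta u-\lambda f(u)$ in distributions, and the limit is zero by (9). This proves **existence**. Lemma 3 gives **(ii)** and **(iii)**.

**Step 4. Energy conservation.** For each $s$, the translate $u(\cdot+s)$ is a weak solution with datum $u(s)\in E$. By uniqueness, it is the solution constructed from that datum, so it satisfies (10). Evaluating at time $-s$ gives $\mathcal E(u_0)\le\mathcal E(u(s))$. Together with (10), this proves **(i)**.

**Step 5. Regularity.** Suppose that $\Delta u_0\in L^2$. Apply (7) to $u(\cdot+h)$ and $u$, and then use (5):
$$
\|u(t+h)-u(t)\|\le e^{2\lambda|t|}\|u(h)-u_0\|\le e^{2\lambda|t|}\big(\|\Delta u_0\|+\lambda K\big)|h|. \tag{11}
$$
By (D), $v=u-u_0\in W^{1,\infty}_{\rm loc}(\mathbb R;L^2)$. The equation then gives
$$
\Delta v=\lambda f(u)-i\partial_tv-\Delta u_0\in L^\infty_{\rm loc}(\mathbb R;L^2),
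$$
so $v\in L^\infty_{\rm loc}(\mathbb R;H^2)$. This proves **(iv)** and completes the proof of the Theorem. ∎

## 5. A complement: strong continuity

The same estimates give slightly more than the Theorem. We use the standard fact that a weakly continuous curve in $L^2$ with continuous norm is strongly continuous. It is used for the same purpose in [HO].

**Proposition.** *For $u_0\in E$, the solution satisfies $u-u_0\in C(\mathbb R;H^1)\cap C^1(\mathbb R;H^{-1})$. If also $\Delta u_0\in L^2$, then $u-u_0\in C(\mathbb R;H^2)\cap C^1(\mathbb R;L^2)$ and*
$$
\|\partial_tu(t)\|\le e^{2\lambda|t|}\,\|\Delta u_0-\lambda f(u_0)\|\qquad(t\in\mathbb R). \tag{12}
$$

*Proof.* By (i), (ii) and (4), $f(u)\in C(\mathbb R;L^2)$ and $\nabla u$ is weakly continuous in $L^2$. As in Step 3, both $\|\nabla u(t)\|^2$ and $\lambda\int F(u(t))$ are lower semicontinuous in $t$. Their sum is constant, so both are continuous. Hence $\nabla u\in C(\mathbb R;L^2)$, and the equation gives $\partial_tu\in C(\mathbb R;H^{-1})$.

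Now let $\Delta u_0\in L^2$. By (5), $h^{-1}(u(h)-u_0)\to i[\Delta u_0-\lambda f(u_0)]$ in $L^2$ as $h\to0$. Divide the first inequality in (11) by $|h|$. The difference quotients at time $t$ are bounded in $L^2$ and converge to $\partial_tu(t)$ in $H^{-1}$, hence weakly in $L^2$. This proves (12) for every $t$.

In particular, $\Delta u(s)\in L^2$ for every $s$. Applying (12) from the initial time $s$ gives
$$
\|\partial_tu(t)\|\le e^{2\lambda|t-s|}\|\partial_tu(s)\|\qquad(s,t\in\mathbb R),
$$
so $\|\partial_tu\|$ is continuous. Being continuous in $H^{-1}$ and locally bounded in $L^2$, $\partial_tu$ is also weakly continuous in $L^2$. Therefore $\partial_tu\in C(\mathbb R;L^2)$, and the equation gives $\Delta(u-u_0)\in C(\mathbb R;L^2)$. ∎
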